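\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Scale-free Gr\"uneisen model for melts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Angell equation for the structural entropy is proved to hold exactly in the scaling limit of an interacting gas of elastic misfits. Its coefficient and the structural Gr\"uneisen parameter follow from the elastic constants and the mean square misfit.
\end{abstract}

\maketitle

The structural entropy of an undercooled liquid falls so fast on cooling that it extrapolates to zero at a finite temperature $T_K$ \cite{kauzmann}. In calorimetry, many glass formers follow the Angell equation \cite{angell} for the entropy per particle,
\begin{equation}\label{angell}
S_1=S_\infty\left(1-\frac{T_K}{T}\right),
\end{equation}
which amounts to a structural heat capacity proportional to $1/T$.

In theory, this simple law has been hard to obtain. The gaussian landscape gives $T_K^2/T^2$ in place of $T_K/T$. The hyperbolic landscape of Debenedetti, Stillinger and co-workers gives eq. (\ref{angell}), but is constructed by assuming it (both are reviewed in \cite{ruocco}). Matyushov and Angell \cite{ma} found a $1/T$ heat capacity in the fragile limit of a mean-field excitation model, with a disorder variance taken proportional to $T$. Matyushov's later landscape \cite{matyushov} is independent of temperature, but yields a different function with three parameters.

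Buchenau's Gr\"uneisen model \cite{buchenau} couples a flat distribution of structural energies to the volume and to the vibrational entropy. It fits the entropies of two Lennard-Jones liquids about as well as eq. (\ref{angell}), without deriving that equation. Other authors identify the structural energy with the elastic energy of a misfit, in a continuum \cite{lubchenko} or in a spring network \cite{yan}. Buchenau's later theory of viscous flow \cite{flow} does the same for Eshelby regions of different sizes. To my knowledge, none of these approaches has produced eq. (\ref{angell}) exactly from an interacting, temperature-independent Hamiltonian.

The present paper gives such a derivation. The idea is that elasticity contains no length. If the ensemble of structures contains none either, the only length left is the size of a region whose misfit energy equals the thermal energy. The volume of that region is proportional to $T$, so the entropy lost per atom should be proportional to $1/T$.

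This is the kind of counting used in the droplet theory of spin glasses \cite{fisher}, and so far it is only a heuristic. It will be proved that it survives the long-range elastic interaction at any concentration of misfits, and that the interaction does not even change the coefficient. A version with an atomic cutoff will then be solved in closed form.

Let us set $k_B=1$ and $\beta=1/T$, and measure volumes in units of the atomic volume $V_a$. A structure is a square-integrable misfit strain field $y({\bf r})$ in an infinite isotropic medium with shear modulus $G$ and bulk modulus $B$. Its energy is
\begin{equation}\label{ham}
H(y)=\min_{\bf u}V_a\!\int\!\Big[G\,|{\rm dev}(e-y)|^2+\frac B2\big({\rm tr}(e-y)\big)^2\Big]d^3r,
\end{equation}
where $e$ is the strain of the displacement field ${\bf u}$ and dev denotes the traceless part.

The minimization can be done for each wave vector ${\bf k}$ separately. With the scalar product $(y,y')=\int y:y'\,d^3r$, it gives
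\begin{equation}
H(y)=\tfrac12(y,My)=\tfrac12(w,w),\qquad w=M^{1/2}y.
\end{equation}
In Fourier space, $M$ is a bounded nonnegative matrix which depends only on the direction of ${\bf k}$. It therefore commutes with translations and dilations.

For ${\bf k}$ along $z$, the displacement adjusts the $xz$, $yz$ and $zz$ components freely. Of the five orthonormal shear misfits, two relax completely and the two in the $xy$ plane do not relax. For the fifth, ${\rm diag}(1,1,-2)/\sqrt6$, minimizing over $e_{zz}$ leaves the energy $\kappa GV_a$. So the quadratic form $M$ has the eigenvalues
\begin{equation}\label{eig}
2GV_a\,(1,1,\kappa,0,0),\qquad \kappa=\frac{3B}{3B+4G},
\end{equation}
on the shear misfits.

The structures are built from Eshelby inclusions \cite{eshelby}. An inclusion type $\omega$ is a profile $y_\omega({\bf r})$ of any shape, with self-energy $\epsilon_\omega=H(y_\omega)$. The types are distributed with a measure $\mu$ of finite total weight $m$, invariant under rotations and under $y_\omega\to-y_\omega$. The only further assumption is that
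\begin{equation}\label{A}
A=\int\epsilon_\omega\,d\mu
\end{equation}
is finite and positive.

An inclusion $i=({\bf r}_0,n,\omega)$ has the center ${\bf r}_0$, the volume scale $n$ and the field $y_i({\bf r})=y_\omega(({\bf r}-{\bf r}_0)/n^{1/3})$. Its strain amplitude does not depend on $n$, and its self-energy is $n\epsilon_\omega$. At infinite temperature, the inclusions form a Poisson process with the intensity
\begin{equation}\label{nu}
d\nu=d^3r_0\,\frac{dn}{n^2}\,d\mu(\omega),\qquad a\le n\le b,
\end{equation}
with centers in a cube of $N$ atoms and $0<a<b\le\infty$.

The power $n^{-2}$ is the only one which makes $d\nu$ invariant under dilations. Such ensembles are known from the theory of multifractals \cite{barral}. The inclusions may overlap and nest. Their fields add up to the total misfit $Y=\sum_iy_i$, and $H(Y)$ contains all their interactions.

As in \cite{buchenau}, the total number of structures, $\exp(NS_\infty)$, is a parameter. The partition function is $\exp(NS_\infty)Z$, where $Z=\langle\exp(-\beta H(Y))\rangle_0$ is the Poisson average. The entropy per atom at constant volume is then
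\begin{equation}\label{D}
S_1=S_\infty-D,\qquad D=f-\beta\frac{\partial f}{\partial\beta},
\end{equation}
with $f=-\lim_{N\to\infty}N^{-1}\ln Z$.

To state the result, let $q=k^3/6\pi^2$ be the number of wave vectors per atom inside the sphere of radius $k$. Define a screened self-energy
\begin{equation}\label{scr}
\tilde\epsilon_\omega(n)=\frac12\int\frac{d^3k}{(2\pi)^3}\,|\hat w_\omega({\bf k})|^2\frac{q}{q+2\beta An}\le\epsilon_\omega,
\end{equation}
where $\hat w_\omega$ is the Fourier transform of $M^{1/2}y_\omega$, and the two functions
\begin{align}
J_+(n)&=\frac1n\int\big[1-e^{-\beta n\epsilon_\omega}\big]d\mu,\\
J_-(n)&=\frac1n\int\big[1-(1+2\beta n\tilde\epsilon_\omega(n))^{-1/2}\big]d\mu.
\end{align}

{\it The limit $f$ exists, and for all temperatures and cutoffs}
\begin{equation}\label{main}
J_-(a)-\frac mb\le D\le J_+(a)\le\beta A.
\end{equation}
{\it For $a\to0$ and $b\to\infty$, in any order, the entropy tends to}
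\begin{equation}\label{limit}
S_1=S_\infty-\frac AT.
\end{equation}
This is eq. (\ref{angell}) with $T_K=A/S_\infty$. The proof has four steps.

The first step is the thermodynamic limit, for which Griffiths' reversal argument for dipoles \cite{griffiths} can be used. Let $Y_1$ and $Y_2$ be the misfits from the inclusions centered in two disjoint regions. They are independent, and $-Y_2$ has the same distribution as $Y_2$. Averaging over this sign gives
\begin{equation}
Z_{1+2}=\big\langle e^{-\beta H(Y_1)-\beta H(Y_2)}\cosh\beta(Y_1,MY_2)\big\rangle_0\ge Z_1Z_2.
\end{equation}
For a region of any shape and of volume $N$, one has $-Nm/a\le\ln Z\le0$; the lower bound comes from the structure without inclusions.

Now fill a large cube with copies of a fixed cube, leaving a remainder of relative volume tending to zero. The lower limit of $N^{-1}\ln Z$ is then at least its value for the fixed cube, whichever cube is chosen. So $N^{-1}\ln Z$ converges to its supremum. The limit $f$ is concave in $\beta$, because $\ln Z$ is convex.

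The second step is the sine-Gordon transformation (see \cite{brydges}). Let $g$ be a gaussian white noise, so that $g(w)$ is linear in $w$ with variance $(w,w)$. Put $w_i=M^{1/2}y_i$ and $\phi_i=\sqrt\beta\,g(w_i)$. Then $\exp(-\beta H(Y))$ is the $g$-average of $\prod_ie^{{\rm i}\phi_i}$. Doing the Poisson average first and using the sign symmetry, one gets
\begin{equation}\label{sg}
Z=\big\langle e^{-F}\big\rangle_g,\qquad F=\int(1-\cos\phi_i)\,d\nu(i).
\end{equation}

This step and the next hold for any finite intensity $\nu$ obtained from $d^3r_0\,n^{-2}dn\,d\mu$ by multiplying with a function of ${\bf r}_0$ and $n$ between zero and one. Let $\langle\dots\rangle$ denote the average over $g$ with the positive weight $e^{-F}/Z$. A change $\delta\nu$ of the intensity changes $\ln Z$ to first order by
\begin{equation}\label{insert}
\delta\ln Z=-\int(1-P_i)\,\delta\nu(di),\qquad P_i=\langle\cos\phi_i\rangle.
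\end{equation}

Undoing the transformation shows that $P_i$ is Widom's insertion factor \cite{widom}, averaged over the sign of the inserted inclusion:
\begin{align}\label{lower}
P_i&=\frac{e^{-\beta n\epsilon_\omega}}{Z}\big\langle e^{-\beta H(Y)}\cosh\beta(Y,My_i)\big\rangle_0\nonumber\\
&\ge e^{-\beta n\epsilon_\omega}.
\end{align}

The third step is an upper bound on $P_i$, which limits the screening of one inclusion by all the others. By isotropy, $\sigma(q)=\frac12\int|\hat w_\omega({\bf k})|^2d\mu$ depends only on $q$, and Parseval's identity gives $\int_0^\infty\sigma\,dq=A$.

Take a test field $h$ and extend the integral over $\nu$ to all centers and all sizes. Parseval's identity in ${\bf r}_0$ and the Cauchy-Schwarz inequality in the tensor indices give
\begin{align}\label{cov}
\int(h,w_j)^2d\nu(j)&\le\int\frac{d^3k}{(2\pi)^3}|\hat h|^2\int_0^\infty2\sigma(nq)\,dn\nonumber\\
&=\int\frac{d^3k}{(2\pi)^3}|\hat h|^2\,\frac{2A}{q}.
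\end{align}
Here the factor $n^2$ from the squared Fourier transform of an inclusion has cancelled the $n^{-2}$ of the intensity. For the inclusion $i$ in question, choose $\hat h=q\hat w_i/(q+2\beta A)$. Rescaling ${\bf k}$ by $n^{1/3}$, one finds
\begin{equation}\label{h}
(h,w_i)=\int\frac{d^3k}{(2\pi)^3}|\hat h|^2\Big(1+\frac{2\beta A}{q}\Big)=2n\tilde\epsilon_\omega(n).
\end{equation}

One can now argue as in Mermin's classical inequality \cite{mermin}. Let $\partial_h$ be the derivative under the shift $g(w)\to g(w)+t(h,w)$ at $t=0$, and let $X=g(h)+\partial_hF$. Gaussian integration by parts gives $\langle\partial_h\Phi\rangle=\langle X\Phi\rangle$. It is allowed for the two functions $\Phi$ used below, because $F\ge0$ and because $\partial_hF$ and $\partial_h^2F$ are bounded, by eq. (\ref{cov}) and the finiteness of $\nu$.

The choice $\Phi=X$, together with eqs. (\ref{cov}) and (\ref{h}), yields
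\begin{align}
\langle X^2\rangle&=(h,h)+\beta\int(h,w_j)^2\langle\cos\phi_j\rangle\,d\nu(j)\nonumber\\
&\le2n\tilde\epsilon_\omega(n).
\end{align}
The choice $\Phi=\sin\phi_i$ yields
\begin{equation}
2\sqrt\beta\,n\tilde\epsilon_\omega(n)P_i=\langle X\sin\phi_i\rangle.
\end{equation}
Square this equation and use the Cauchy-Schwarz inequality with $\langle\sin^2\phi_i\rangle\le1-P_i^2$. The result is $2\beta n\tilde\epsilon_\omega P_i^2\le1-P_i^2$, or
\begin{equation}\label{upper}
P_i\le\big(1+2\beta n\tilde\epsilon_\omega(n)\big)^{-1/2}.
\end{equation}
The bounds (\ref{lower}) and (\ref{upper}) are uniform in the position of the inclusion, in $N$ and in the intensity.

The fourth step uses scale invariance, in the spirit of the exact equation of state of the two-dimensional Coulomb gas \cite{salzberg}. A dilation which multiplies all volumes by $\lambda$ preserves the form of eq. (\ref{nu}). It multiplies $H$, $N$, $a$ and $b$ by $\lambda$. Therefore $f(\lambda\beta;a,b)=\lambda f(\beta;\lambda a,\lambda b)$, and
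\begin{equation}\label{ward}
D=\lim_{\lambda\downarrow1}\frac{f(\beta;a,b)-f(\beta;\lambda a,\lambda b)}{\lambda-1},
\end{equation}
with the right derivative in eq. (\ref{D}). The entropy deficit is thus the response to a shift of the cutoffs.

To bound the numerator, switch on the inclusions with $a\le n\le\lambda a$ linearly in their intensity and integrate eq. (\ref{insert}). By eqs. (\ref{lower}) and (\ref{upper}),
\begin{equation}
\int_a^{\lambda a}\!J_-\frac{dn}{n}\le f(\beta;a,b)-f(\beta;\lambda a,b)\le\int_a^{\lambda a}\!J_+\frac{dn}{n}.
\end{equation}
In the same way, $0\le P_i\le1$ gives
\begin{equation}
0\le f(\beta;\lambda a,\lambda b)-f(\beta;\lambda a,b)\le\frac mb\Big(1-\frac1\lambda\Big).
\end{equation}
Subtracting and inserting into eq. (\ref{ward}) proves eq. (\ref{main}), whose last inequality is $1-e^{-t}\le t$. The bounds are continuous in $\beta$, so they also hold for the left derivative, should $f$ have a kink.

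For $a\to0$, $\tilde\epsilon_\omega(a)$ increases to $\epsilon_\omega$. The integrand of $J_-(a)$, including the factor $1/a$, tends to $\beta\epsilon_\omega$ and is bounded by it. Dominated convergence gives $J_-(a)\to\beta A$, which proves eq. (\ref{limit}).

No expansion in the concentration $m$ has been made. The reason why the interaction drops out is visible in eq. (\ref{ward}): the entropy is fixed by the cost of inserting the smallest inclusions, and these are not screened.

The standard example is a sphere of unit volume with a uniform shear misfit $y_\omega$. Let $\eta^2=\int y_\omega\!:\!y_\omega\,d\mu$ be the mean square misfit per unit of $\ln n$. Averaging eq. (\ref{eig}) over directions reproduces Eshelby's energy and gives
\begin{equation}\label{tk}
S_\infty T_K=A=\frac{2+\kappa}{5}\,GV_a\eta^2.
\end{equation}

For these spheres, $\sigma(q)$ is $A$ times the squared form factor, so $\sigma\le A$. Put $x=2\beta Aa$. Since $\int\sigma\,dq=A$ and $x/(q+x)$ decreases with $q$,
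\begin{equation}
A-\int\tilde\epsilon_\omega(a)\,d\mu=\int_0^\infty\frac{x\,\sigma\,dq}{q+x}\le Ax\ln\Big(1+\frac1x\Big).
\end{equation}
With $(1+t)^{-1/2}\le1-t/2+3t^2/8$, eq. (\ref{main}) then gives the explicit error estimate
\begin{align}\label{rate}
0\le\beta A-D\le{}&\beta Ax\ln\Big(1+\frac1x\Big)\nonumber\\
&+\frac32\beta^2a\int\epsilon_\omega^2\,d\mu+\frac mb.
\end{align}

In a real atomic liquid, $a$ is at least of order one and $\beta A$ is not much smaller than one. So $x$ is not small, and one has to ask what the cutoff does to the law.

This can be answered exactly for a gaussian misfit field. Without cutoffs, each of the five shear components of the sphere ensemble has the spectral density $\eta^2/5q$. Take independent gaussian components with this spectrum in a periodic cube, and keep only the Debye sphere $0<q\le1$. By eq. (\ref{eig}), three branches carry energy, three degrees of freedom per atom as postulated in \cite{buchenau}. The gaussian integrals give
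\begin{equation}
f=\frac12\sum_{j=1}^3\int_0^1\ln\Big(1+\frac{\beta\theta_j}{q}\Big)dq,
\end{equation}
with $\theta_1=\theta_2=\theta=2GV_a\eta^2/5$ and $\theta_3=\kappa\theta$.

With $t=\beta\theta_j$, the integral equals $(1+t)\ln(1+t)-t\ln t$. Eq. (\ref{D}) then reduces to
\begin{equation}\label{debye}
S_1=S_\infty-\frac12\sum_{j=1}^3\ln\Big(1+\frac{\theta_j}{T}\Big).
\end{equation}
Each branch has the heat capacity $c_j=\theta_j/[2(T+\theta_j)]$. Since $\sum_j\theta_j=2A$, eq. (\ref{limit}) is recovered for $T\gg\theta$.

The model behaves as a liquid. If one imposes a transverse strain wave $e$ and averages $\exp[-\beta GV_a(e-y)^2]$ over the misfit, $G$ is replaced by $Gq/(q+\beta\theta)$. The static shear modulus vanishes at long wavelengths.

Eq. (\ref{debye}) stays close to the Angell form even when $\theta$ is comparable with $T$. {\it On any temperature interval over which $S_1$ changes by $\Delta S$, it differs from a suitable Angell curve by at most}
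\begin{equation}\label{hoeff}
\delta S=(\Delta S)^2/16.
\end{equation}

To prove this, write $\beta=(1-t)\beta_1+t\beta_2$ with $\beta_1<\beta_2$ and $0\le t\le1$. Let $s_j$ be the entropy change of branch $j$ over the interval. Its deficit, counted from the value at $\beta_1$, is $\frac12\ln(1-t+te^{2s_j})$. Concavity and Hoeffding's lemma \cite{hoeffding} give
\begin{equation}
0\le\tfrac12\ln(1-t+te^{2s_j})-ts_j\le s_j^2/4.
\end{equation}
Because $\kappa<1$, one has $s_1=s_2\ge s_3$, and hence $\sum_js_j^2\le s_1\Delta S\le(\Delta S)^2/2$. So $D$ lies above its chord in $\beta$ by at most $(\Delta S)^2/8$. Shifting the chord by half this amount gives a function linear in $1/T$ which satisfies eq. (\ref{hoeff}). Its two parameters are effective ones and differ from the bare $S_\infty$ and $A$.

The statement can also be read backwards. As $\theta$ runs from zero to infinity, $\Delta S$ takes every value between zero and $\frac32\ln(\beta_2/\beta_1)$. Any Angell curve with a change in this range is therefore matched to within $\delta S$ by a choice of $\theta$ and $S_\infty$.

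\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
potential & $S_\infty$ & $T_K$ & $r_0^2V''$ & $T_{\min}/T_K$ & $\Delta S$ & $\delta S$\\
\hline
12-6 & 1.22 & 0.32 & 72 & 1.54 & 0.39 & 0.010\\
7-6 & 1.33 & 0.179 & 42 & 1.38 & 0.52 & 0.017\\
\hline
\end{tabular}
\caption{Angell parameters and lowest temperatures of two Lennard-Jones liquids from \cite{buchenau}, and the curvature of the pair potential at its minimum. $\Delta S$ and $\delta S$ (rounded up) refer to the interval from $T_{\min}$ to $3T_K$.}
\end{table}

Table I applies this to Buchenau's Angell fits of simulated entropies. On the intervals chosen, eq. (\ref{debye}) matches both fits to better than $0.02\,k_B$ per atom, with two adjustable parameters as in \cite{buchenau}. This is a comparison with the published curves, not a new fit of the data.

If the two liquids share their misfit ensemble and their nearest neighbor geometry, the product $S_\infty T_K$ should scale with $GV_a$, and thus with $r_0^2V''$. The ratio of the two fitted products is 0.61, and the ratio of the curvatures is 0.58.

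Among gaussian ensembles, the scale-free mode count is also necessary. Let $\rho(dE)$ be the number of modes per atom whose mean energy at infinite temperature is $E/2$. The heat capacity is
\begin{equation}
c=\frac12\int\frac{E^2\rho(dE)}{(T+E)^2}.
\end{equation}
If $c=A/T$ on an interval, it is so for all $T>0$ by analyticity. Insert $(T+E)^{-2}=\int_0^\infty te^{-t(T+E)}dt$. Uniqueness of the Laplace transform, used first in $T$ and then in $t$, gives $E^2\rho(dE)=2A\,dE$.

So there must be $2A/E$ modes above $E$, exactly the count of the spectrum $E=\theta_j/q$ without cutoff. In particular, no gaussian ensemble with finitely many modes per atom obeys eq. (\ref{angell}) exactly. Uncorrelated misfits have a bounded spectrum and give the $1/T^2$ of the gaussian landscape at high temperature.

Experiments are usually done at constant pressure, and here the Gr\"uneisen concept enters. Make the usual quasiharmonic assumption that the moduli depend on $V_a$, while the ensemble, in reduced lengths, does not. Let $\Gamma_G=-d\ln(GV_a)/d\ln V_a$, and define $\Gamma_B$ likewise. Differentiating eq. (\ref{tk}) gives
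\begin{equation}\label{gamma}
\Gamma=-\frac{d\ln T_K}{d\ln V_a}=\Gamma_G+\frac{\kappa(1-\kappa)}{2+\kappa}(\Gamma_B-\Gamma_G).
\end{equation}
The coefficient of the last term never exceeds $5-2\sqrt6\approx0.10$, so the shear modulus dominates.

For the limiting entropy (\ref{limit}), the structural heat capacity at constant volume is $\Delta c_V=A/T$. The Maxwell relation gives the structural part of the thermal pressure coefficient,
\begin{equation}\label{gruen}
\Delta\Big(\frac{\partial p}{\partial T}\Big)_V=\frac{\partial S_1}{\partial V_a}=\frac{\Gamma\,\Delta c_V}{V_a}.
\end{equation}
This is the Gr\"uneisen relation for the structural degrees of freedom, which Buchenau carried over from the vibrations. It is the thermal counterpart of Zener's relation between stored strain energy and dilatation \cite{zener}.

A transverse sound frequency scales as $(GV_a)^{1/2}V_a^{-1/3}$. In terms of its Gr\"uneisen parameter $\gamma_t$, one therefore has $\Gamma_G=2\gamma_t-2/3$, in place of the factor $2\gamma$ in \cite{buchenau}. The $2/3$ is the kinetic part of the vibrational pressure, which a static strain does not have. Along an isobar with the expansion coefficient $\alpha$, eq. (\ref{limit}) holds with the running value $A(V_a)$, and $T\,dS_1/dT=(A/T)(1+\Gamma\alpha T)$.

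The gaussian model also supplies the weights in Buchenau's formula $\Pi=\overline{\gamma^2}/\overline\gamma^2$ for the Prigogine-Defay ratio. At constant volume, the structural ratio is ${\rm Var}(H)\,{\rm Var}(W)/{\rm Cov}(H,W)^2$, where $W=-\partial H/\partial\ln V_a$ at fixed misfit. The three branch energies $H_j$ are independent, with variances $NT^2c_j$. By eq. (\ref{eig}), $W=\sum_j\Gamma_jH_j$, with $\Gamma_1=\Gamma_2=\Gamma_G$ and $\Gamma_3=\Gamma_G+(1-\kappa)(\Gamma_B-\Gamma_G)$. Hence
\begin{equation}
\Pi_V=\frac{\sum_jc_j\,\sum_jc_j\Gamma_j^2}{\big(\sum_jc_j\Gamma_j\big)^2}.
\end{equation}
This is close to one unless the two moduli respond very differently to compression. The value of two measured in selenium, discussed in \cite{buchenau}, is not explained by it.

Finally, the results are exact for the models stated, but linear elasticity and the scale-free ensemble are hypotheses about the real melt. They have not been derived from a pair potential, and $S_\infty$ and $\eta$ remain parameters. The hypothesis can be tested on simulated inherent structures: in the gaussian model, the mean elastic energy of a mode is $T\theta_j/[2(\theta_j+qT)]$, a crossover from equipartition towards a $k^{-3}$ decay.

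In summary, a melt whose elastic misfits have no preferred size obeys the Angell equation exactly, however strongly the misfits are coupled. In the gaussian model, an atomic cutoff changes the shape of the entropy curve by at most $(\Delta S)^2/16$. The volume dependence of $T_K$ is a Gr\"uneisen law governed mainly by the shear modulus.

\end{document}
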